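\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Lie}{\mathcal{L}}

\title{\bf Non-Abelian T-duality from generalized supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-Abelian T-dual of a Bianchi cosmology is obtained by inverting a matrix $\gamma(t)+\kappa(x)$, where $\kappa$ is linear in the dual coordinates. For non-semisimple groups the dual is known to solve generalized supergravity, with Killing vector $I$ equal to the trace of the structure constants. We prove a converse. We take $\gamma$ diagonal and leave $\kappa$, the dilaton and $I$ arbitrary. In four dimensions, under two non-degeneracy conditions on the scale factors, the field equations force $\kappa$ to be affine and to obey the Jacobi identity. They also return Buscher's dilaton and the trace formula for $I$, shifted by the spatial gradient of the original dilaton. Every solution is therefore dual to a Bianchi solution of ordinary supergravity. The conditions hold for generic Bianchi VI$_h$ cosmologies, including types III and V. We extend the result to all higher dimensions for non-resonant scale factors. We also show that an $O(d,d)$ twist admitting an open set of seeds has constant generalized fluxes, a property that is usually assumed.
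\end{abstract}

\section{Introduction}
Buscher's rules \cite{Buscher} were extended to non-Abelian isometry groups in \cite{dQ}. It soon emerged that the extension can fail, since the dual of a Bianchi V cosmology does not solve the supergravity equations \cite{GRV}. The cause is an anomaly proportional to the trace of the structure constants \cite{anomaly}. A home for these backgrounds was later found in generalized supergravity \cite{GSE}, whose equations of motion (EOMs) contain an extra Killing vector $I$. Building on an expectation in \cite{HT} and a check for Bianchi V \cite{FSSY}, Hong, Kim \& \'O Colg\'ain \cite{HKO} showed that duals with respect to non-semisimple groups solve these EOMs with $I^i=f^j_{ji}$.

That result has since been extended to the Green--Schwarz string \cite{BW}, to Poisson--Lie duality and plurality \cite{SV,DFT,HP}, and, for unimodular groups, to first order in $\alpha'$ \cite{alpha}. All of these works start from a Lie algebra and end with a solution. The same is true of the classification of solution-generating techniques in \cite{BDH}, which assumes constant generalized fluxes and notes that its condition is only a sufficient one.

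Less is known in the opposite direction. The closest results concern the open-closed string map $(G^{-1}+\Theta)^{-1}$, for which the EOMs reduce to the classical Yang--Baxter equation \cite{CYBE,BOSY,BM}. That reduction assumes $\Theta$ to be built from Killing vectors of the seed, so a Lie algebra is again an input. General $\Theta$ was set aside in \cite{BOSY}. Its equations were written down in \cite{BM} and solved for a flat seed in a special case.

A natural question was raised at the end of \cite{HKO}. The dual background is a deformation of the spatially flat metric $\gamma^{-1}$ by a bivector $\kappa$. Which deformations of this flat geometry give solutions?

Here we answer this question for diagonal $\gamma(t)$, away from explicitly described degenerate cases. We assume no symmetry, no Jacobi identity and no transformation rule for the dilaton, and we do not expand in $\kappa$. We find that \emph{the only solutions are non-Abelian T-duals}. Thus the statement of \cite{HKO} becomes an equivalence, in which the Lie algebra, the dilaton shift and the formula for $I$ are all consequences of the EOMs. A single solution suffices for this conclusion. Throughout we work in the NS sector at leading order in $\alpha'$.

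Section \ref{sec:review} recalls the duality and states the four-dimensional result. Section \ref{sec:cosmo} reduces the EOMs for arbitrary $\kappa$, and section \ref{sec:four} solves them in four dimensions. Section \ref{sec:general} treats higher dimensions and general twists. The EOMs and their decomposition into time and space are in the appendix.

\section{Review of non-Abelian T-duality}
\label{sec:review}
Let $\sigma_i$, $i=1,\dots,d$, be Maurer--Cartan forms with $\dd\sigma_k=\frac12\sum_{i,j}f^k_{ij}\,\sigma_i\wedge\sigma_j$. We consider Bianchi cosmologies
\begin{equation}\label{seed}
\dd s_0^2=-\dd t^2+\sum_i a_i(t)^2\sigma_i^2,\quad
B_0=\tfrac12\sum_{i,j}\beta_{ij}\,\sigma_i\wedge\sigma_j,\quad
\dd\Phi_0=\dot\phi(t)\,\dd t+\sum_i\ell_i\sigma_i .
\end{equation}
Here $\beta_{ij}$ and $\ell_i$ are constant, and $\sum_k f^k_{ij}\ell_k=0$ so that $\dd\Phi_0$ is closed. With $\gamma_i=a_i^2$, the dual background is
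\begin{equation}\label{ansatz}
\dd s^2=-\dd t^2+\sum_{i,j}G_{ij}\,\dd x_i\dd x_j,\qquad
G+B=M=(\gamma+\kappa)^{-1},\qquad \gamma=\mathrm{diag}(\gamma_i),
\end{equation}
where
\begin{gather}
\kappa_{ij}=\sum_k f^k_{ij}x_k+\beta_{ij},\label{LP}\\
\Phi=\phi+\tfrac12\ln\det M,\qquad I^t=0,\qquad I^i=\sum_j f^j_{ji}+\ell_i .\label{PhiI}
\end{gather}
The homogeneous case $\ell=0$ is that of \cite{HKO}. Dilatons that depend on the group coordinates are treated in \cite{DFT,HP}.

We now keep (\ref{ansatz}) and discard the rest. From here on $\kappa_{ij}(x)$ is any smooth antisymmetric matrix on an open box in $\mathbb R^d$, and $t$ ranges over an open interval. We call (\ref{ansatz}) a \emph{solution} if the EOMs (\ref{EOM}), (\ref{constraints}) hold for some vector $I$ and some one-form $Z$, the latter taking the place of the dilaton gradient. Both may depend on $t$ and $x$, and $I$ may have a time component. We will use two conditions on the scale factors.
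\begin{itemize}
\item[(A)] No $a_i$ obeys an equation $\dot a^2=c_0+c_1a^2+c_2a^4$ with constant coefficients.
\item[(P)] No product $a_ia_j$ with $i\ne j$ is constant.
\end{itemize}
Both are easy to test at a Kasner singularity, where $a_i\propto t^{p_i}$ and $t\dot a_i/a_i\to p_i$. Comparing leading powers shows that (A) holds if $p_i\neq0,\pm1$, and that (P) holds if $p_i+p_j\ne0$.

\begin{theorem}\label{T1}
Let $d=3$ and assume (A) and (P). Then (\ref{ansatz}) is a solution if and only if
\begin{itemize}
\item[(i)] $\kappa$ has the form (\ref{LP}), where $f^k_{ij}$ are the structure constants of a Lie algebra, and
\item[(ii)] the cosmology (\ref{seed}) solves ordinary supergravity for some $\phi$ and $\ell$.
\end{itemize}
In that case $I$ and $Z$ are unique, and $Z=\dd\Phi+\iota_IB$ with $\Phi$ and $I$ given by (\ref{PhiI}).
\end{theorem}

The ``if'' part is known, and we rederive it in a few lines. The new statement is the converse.

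\section{Cosmology with an arbitrary bivector}
\label{sec:cosmo}
In this section $d$ is arbitrary. We write $\omega_i=\dot a_i/a_i$ and $\partial_i=\partial/\partial x_i$, and we display all sums. Define
\begin{equation}
D_i=\sum_j\kappa_{ij}\partial_j,\quad \Gamma_{ij}=\partial_j\kappa_{ij},\quad T_i=\sum_j\Gamma_{ij},\quad
\rho_{ijk}=D_i\kappa_{jk}+D_j\kappa_{ki}+D_k\kappa_{ij}.
\end{equation}
The natural frame of $T\oplus T^*$ on a time slice is $E_i=\partial_i$, $E^i=\dd x_i+D_i$. Its only non-zero fluxes are
\begin{equation}\label{flux}
F(E_k,E^i,E^j)=\partial_k\kappa_{ij},\qquad F(E^i,E^j,E^k)=\rho_{ijk}.
\end{equation}
The background (\ref{ansatz}) is encoded in the subspaces spanned by $E^i\pm\gamma_iE_i$. The pair $(I,Z)$ is encoded in the divergence (\ref{div}), whose components we denote by
\begin{equation}
\psi=\dv\partial_t=\zeta_t,\qquad \chi=\dv\dd t=2I^t,\qquad \zeta_i=\dv E_i,\qquad m_i=\dv E^i .
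\end{equation}

\subsection{The dilaton and the Killing vector}
\begin{lemma}\label{L1}
Assume (A). For any solution, $I$ is spatial, is independent of $t$, and preserves the tensors $\gamma$ and $\kappa$. Moreover $Z=\dd\Phi+\iota_IB$ with $\Phi=\phi(t)+\frac12\ln\det M$.
\end{lemma}
\begin{proof}
In our frame, (\ref{s1})--(\ref{s3}) read $\dot\chi=0$, $\dot\psi=-\sum_i\omega_i^2$ and
\begin{align}
\dot\zeta_i&=\partial_i\psi+\gamma_i^{-1}D_i\chi=-\omega_i\zeta_i,\label{e1}\\
\dot m_i&=D_i\psi+\gamma_i\partial_i\chi=\omega_im_i+\sum_j\omega_j\Gamma_{ij}.\label{e2}
\end{align}
In particular, $\partial_i\psi$ and $\chi$ do not depend on $t$. Equation (\ref{e1}) gives $\zeta_i=z_i(x)/a_i$ and
\begin{equation}
z_i\,\dot a_i+a_i^2\,\partial_i\psi+D_i\chi=0 .
\end{equation}
By (A), the functions $\dot a_i$, $a_i^2$ and $1$ are linearly independent. Hence $z_i=\partial_i\psi=0$, that is, $\zeta=\psi(t)\dd t$.

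The constraints (\ref{constraints}) give $\dd\zeta=2\Lie_IB$. So $I$ preserves $G+B$, and therefore its inverse. The $ii$ component of the latter statement is $\omega_iI^t=\partial_iI^i$. We also have $m_i=T_i+2I^i$, so (\ref{e2}) gives $\dot I^i=\gamma_i\partial_iI^t$. Together these imply
\begin{equation}
\dot\omega_i\,I^t=\gamma_i\,\partial_i^2I^t .
\end{equation}
If $I^t\neq0$ at some point, then $\dot\omega_i=c\,a_i^2$ for a constant $c$. This makes $\omega_i^2-c\,a_i^2$ constant, contrary to (A). Thus $I^t=0$ and $\dot I^i=0$, and $\Lie_I(\gamma+\kappa)=0$ splits into its symmetric and antisymmetric parts.

Finally, $G=M\gamma M^T$ gives $\sqrt{\det G}=a_1\cdots a_d\det M$. The definition of $\zeta$ then yields the stated $Z$, with $\psi=\sum_i\omega_i-2\dot\phi$.
\end{proof}

\subsection{The remaining equations}
We assume the conclusions of Lemma \ref{L1} from now on, and put
\begin{equation}
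m_i=T_i+2I^i,\qquad \ell_i=T_i+I^i,\qquad s_i=m_i^2+2D_im_i+\sum_j\Gamma_{ij}^2 .
\end{equation}
At this stage $\ell_i$ may depend on $x$. The Killing equation for $I$ is
\begin{equation}\label{K}
\gamma_i\partial_iI^j+\gamma_j\partial_jI^i=0,
\end{equation}
so $I$ is constant if no two of the $\gamma_i$ are proportional. Equation (\ref{e2}) becomes the momentum constraint
\begin{equation}\label{M}
\sum_j(\omega_i+\omega_j)\Gamma_{ij}=-2\omega_iI^i .
\end{equation}
The Hamiltonian constraint is $\psi^2-\sum_i\omega_i^2=U$. Appendix \ref{app:flat} shows that
\begin{equation}\label{H}
U=\sum_i\frac{s_i}{\gamma_i}+\sum_{i<j<k}
\frac{\rho_{ijk}^2+\Lambda(\gamma_i\partial_i\kappa_{jk},\gamma_j\partial_j\kappa_{ki},\gamma_k\partial_k\kappa_{ij})}{2\gamma_i\gamma_j\gamma_k},
\end{equation}
where $\Lambda(u,v,w)=u^2+v^2+w^2-2uv-2vw-2wu$. In proving that $\kappa$ is affine, we use this constraint only through the fact that \emph{$U$ does not depend on $x$}.

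\begin{lemma}\label{L2}
Assume (P). Suppose that $I$ and the $s_i$ are constant, and that $\partial_k\kappa_{ij}$ is constant whenever $i,j,k$ are distinct. Then $\kappa$ is affine.
\end{lemma}
\begin{proof}
By hypothesis $\Gamma_{ij}$ depends only on $x_i$ and $x_j$. Applying $\partial_j$, $j\ne i$, to (\ref{M}) gives $(\omega_i+\omega_j)\partial_j^2\kappa_{ij}=0$. By (P), $\partial_j^2\kappa_{ij}=0$, and likewise $\partial_i^2\kappa_{ij}=0$. Hence $\Gamma_{ij}$ and $m_i$ are affine functions of $x_i$ alone. Since $\kappa_{ii}=0$, we have $D_im_i=0$. So $s_i$ is a constant sum of squares of affine functions, and each $\Gamma_{ij}$ is constant.
\end{proof}

\subsection{Affine bivectors}
\begin{lemma}\label{L3}
Conditions (i) and (ii) of Theorem \ref{T1} give a solution, with $\Phi$ and $I$ as in (\ref{PhiI}). Conversely, assume (A) and suppose that a solution has $\kappa$ affine and $I$ constant. Then (i), (ii) and (\ref{PhiI}) hold.
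\end{lemma}
\begin{proof}
We begin with the converse, writing $\kappa$ as in (\ref{LP}). Everything in (\ref{H}) is independent of $x$ except possibly the $\rho_{ijk}$. These are affine and enter as a positive sum of squares, so they are constant too. The coefficient of $x_r$ in $\rho_{ijk}$ is $\sum_l f^r_{il}f^l_{jk}+\text{cyclic}$, and its vanishing is the Jacobi identity.

Next, $\Lie_I\kappa=0$ reads $\sum_kf^k_{ij}I^k=0$. The trace $T_i=\sum_jf^j_{ij}$ obeys the same equation, so $\ell=T+I$ does too. Thus (\ref{seed}) is well defined and (\ref{PhiI}) holds.

It remains to compare the EOMs. On the group, define vector fields $L_i$ by $\sigma_j(L_i)=-\delta_{ij}$, so that $[L_i,L_j]=\sum_kf^k_{ij}L_k$. Set
\begin{equation}
\tilde E_i=-\sigma_i,\qquad \tilde E^i=L_i+\iota_{L_i}B_0 .
\end{equation}
The background (\ref{seed}) is encoded in $\tilde E^i\pm\gamma_i\tilde E_i$. The fluxes of this frame are $f^k_{ij}$ and $\dd B_0(L_i,L_j,L_k)=\sum_l\beta_{il}f^l_{jk}+\text{cyclic}$, which agree with (\ref{flux}). The divergence defined by $\Phi_0$ gives
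\begin{equation}
\dv\partial_t=\psi,\qquad \dv\dd t=\dv\tilde E_i=0,\qquad \dv\tilde E^i=2\ell_i-T_i=m_i .
\end{equation}
So (\ref{Ric}) and (\ref{Scal}) are the same functions of $t$ for the two backgrounds, and one vanishes exactly when the other does. For the direct statement, note in addition that the vector (\ref{PhiI}) preserves $G$, $B$ and $\Phi$, so (\ref{constraints}) holds.
\end{proof}

Under (A), the vector $I$ is fixed by (\ref{M}). The function $\psi$ is fixed by (\ref{s1}) and the first equation in (\ref{s4}). This gives the uniqueness claimed in Theorem \ref{T1}. All that remains is to show that $\kappa$ is affine and $I$ is constant.

\section{Solutions to generalized supergravity}
\label{sec:four}
Now let $d=3$, and assume (A) and (P). For cyclic $(i,j,k)$ write
\begin{equation}
v_i=\kappa_{jk},\qquad n_i=\partial_iv_i,\qquad \theta_i=\omega_j+\omega_k .
\end{equation}
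Then $T=\curl v$ and $\rho\equiv\rho_{123}=-v\cdot T$. We also have $D_1=v_3\partial_2-v_2\partial_3$ and its cyclic images. By (P), no $\theta_i$ vanishes identically. The momentum constraint is
\begin{equation}\label{M3}
\theta_3\,\partial_2v_3-\theta_2\,\partial_3v_2=-2\omega_1I^1\quad\text{and cyclic}.
\end{equation}
We will also need the spatial $B$-field equation, derived in appendix \ref{app:flat}. For cyclic $(i,j,k)$ it reads
\begin{equation}\label{B}
\gamma_k\Big[\sum_l\gamma_l\,\partial_kn_l+2\big(\gamma_i\partial_iI^j-\gamma_j\partial_jI^i\big)\Big]=b_k,
\qquad b_k\equiv-(D_k+2\ell_k)\rho ,
\end{equation}
where $b_k$ depends on $x$ only. If $\gamma_i/\gamma_j$ is not constant, it takes infinitely many values, so $\gamma_i^2$, $\gamma_i\gamma_j$ and $\gamma_j^2$ are linearly independent. We use this repeatedly. Proportional $\gamma_i$ can be made equal by rescaling the coordinates, which leaves three cases.

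\subsection{Three distinct scale factors}
If no two $\gamma_i$ are proportional, $I$ is constant by (\ref{K}).

\medskip\noindent\emph{All $\theta_i$ proportional.} Then $\gamma_i\propto e^{p_iu(t)}$ for a non-constant function $u$. The $p_i$ are distinct and non-zero, and $p_i+p_j\neq0$. For each $k$, the functions $1,\gamma_k\gamma_1,\gamma_k\gamma_2,\gamma_k\gamma_3$ are therefore independent, and (\ref{B}) makes every $n_l$ constant. The functions $1/\gamma_i$ and $1/(\gamma_1\gamma_2\gamma_3)$ are also independent, so (\ref{H}) makes every $s_i$ constant. Lemma \ref{L2} now shows that $\kappa$ is affine.

\medskip\noindent\emph{The $\theta_i$ not all proportional.} We may assume that $\theta_1$ is proportional to neither $\theta_2$ nor $\theta_3$. By (\ref{M3}), the derivatives $\partial_2v_1$, $\partial_3v_1$, $\partial_1v_2$ and $\partial_1v_3$ are constant. Moreover
\begin{equation}\label{alpha}
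\partial_2v_3-\alpha\,\partial_3v_2=\text{const}
\end{equation}
for some $\alpha\ne0,1$. Indeed, if $\theta_2=\alpha\theta_3$, then $\alpha\neq1$ because $\omega_2\neq\omega_3$. If $\theta_2$ and $\theta_3$ are independent, both derivatives in (\ref{alpha}) are constant and any $\alpha$ will do.

The $k=1$ equation of (\ref{B}) is $\gamma_1^2\partial_1n_1=b_1$. So $b_1=0$ and $v_1$ is affine. The other two equations are
\begin{equation}\label{B23}
\gamma_2^2\,\partial_2n_2+\gamma_2\gamma_3\,\partial_2n_3=b_2,\qquad
\gamma_2\gamma_3\,\partial_3n_2+\gamma_3^2\,\partial_3n_3=b_3 .
\end{equation}
If $n_2$ and $n_3$ are constant, then (\ref{alpha}) shows that $v$ is affine, as required. Suppose instead that $\partial_2(n_2,n_3)\ne0$ somewhere; the case of $\partial_3$ is the same with the labels $2$ and $3$ exchanged. We will reach a contradiction.

The quadratic forms in $(\gamma_2,\gamma_3)$ that are constant in time form a space of dimension at most one, since no non-zero form vanishes identically. By (A) and (P), this space contains no monomial. The first equation of (\ref{B23}) therefore shows that it is spanned by a form with
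\begin{equation}
c\,\gamma_2^2+c'\gamma_2\gamma_3=1,\qquad cc'\neq0 .
\end{equation}
It follows that $\partial_2(n_2,n_3)=(c,c')\,b_2$, $\partial_3n_2=\partial_3n_3=0$ and $b_3=0$. From (\ref{alpha}), $\partial_2^2n_3=\alpha\,\partial_3^2n_2=0$, so $b_2$ is a non-zero constant. Up to affine terms,
\begin{equation}
v_2=\tfrac12b_2\big(c\,x_2^2+c'x_3^2/\alpha\big),\qquad v_3=c'b_2\,x_2x_3 .
\end{equation}
Hence $\ell_2$ and $\ell_3$ are constant, while $\ell_1=c'b_2(1-1/\alpha)x_3+\text{const}$ is not.

Apart from $\rho^2$, all terms in (\ref{H}) are now polynomials in $x$ of degree at most two. So the polynomial $\rho$ is affine. The coefficients of $x_2^2$ in $b_3=0$ and $b_1=0$ give $\partial_1\rho=0$ and $\partial_3\rho=0$, respectively. Then $D_2\rho=0$, and $b_2=-2\ell_2\rho$ shows that $\rho$ is a non-zero constant. But now $b_1=-2\ell_1\rho$ cannot vanish, which is the contradiction.

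\subsection{Two equal scale factors}
Let $\gamma_2=\gamma_3$, with $\gamma_1/\gamma_2$ not constant. Put $\mathbf x=(x_2,x_3)$, $\mathbf v=(v_2,v_3)$, $\nabla=(\partial_2,\partial_3)$ and $N=n_2+n_3$. By (\ref{K}), $I^1$ is constant and
\begin{equation}
\mathbf K\equiv(I^3,-I^2)=w\,\mathbf x+\text{const}
\end{equation}
for some constant $w$. Equations (\ref{M3}) and (\ref{B}) become
\begin{align}
(\omega_1+\omega_2)T_1&=-2\omega_1I^1, &(\omega_1+\omega_2)\,\partial_1\mathbf v&=2\omega_2(\nabla v_1-\mathbf K),\label{ML}\\
\gamma_1^2\partial_1n_1+\gamma_1\gamma_2(\partial_1N+4w)&=b_1, &\gamma_1\gamma_2\nabla n_1+\gamma_2^2\nabla N&=(b_2,b_3).\label{BL}
\end{align}
So $T_1$ and $m_1$ are constant. Introduce $\Sigma=(\partial_2+i\partial_3)(v_2+iv_3)$. Then (\ref{H}) reads
\begin{equation}\label{HL}
2\gamma_1\gamma_2^2\,U=\rho^2+\gamma_1^2n_1^2+2\gamma_1\gamma_2(s_2+s_3-n_1N)+\gamma_2^2\big(|\Sigma|^2+2m_1^2+T_1^2\big).
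\end{equation}
Note that $(\partial_2-i\partial_3)(v_2+iv_3)=N+iT_1$. If $\nabla N=0$, then $\Sigma$ is antiholomorphic in $x_2+ix_3$. If in addition $|\Sigma|$ is constant, then $\nabla\Sigma=0$.

\medskip\noindent\emph{$\omega_1$ and $\omega_2$ independent.} Here (\ref{ML}) gives $T_1=I^1=0$, $\partial_1\mathbf v=0$ and $\nabla v_1=\mathbf K$. Thus $\ell=0$ and $\nabla n_1=0$, and $\rho=v_2I^2+v_3I^3$ does not depend on $x_1$. The second equation of (\ref{BL}) gives $\nabla N=0$ and $b_2=b_3=0$. The latter says that $v_1\nabla\rho=0$.

On an open set with $\nabla\rho\neq0$ we would have $v_1=0$, hence $\mathbf K=0$, hence $\rho=0$, which is absurd. So $\rho$ is constant and $b_1=0$. The first equation of (\ref{BL}) then gives $\partial_1n_1=w=0$. Consequently $v_1$ is affine, and $I$, $s_2$ and $s_3$ are constant. By (\ref{HL}), $|\Sigma|$ is constant. So $\Sigma$ is constant and $\mathbf v$ is affine.

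\medskip\noindent\emph{$\omega_1=p\,\omega_2$.} Our assumptions give $p\neq0,\pm1$, so $1$, $\gamma_1^2$, $\gamma_1\gamma_2$ and $\gamma_2^2$ are independent. By (\ref{BL}), $n_1$ is constant and $N=-4wx_1+\text{const}$. By (\ref{HL}), $|\Sigma|$ and $s_2+s_3-n_1N$ are constant.

Differentiating (\ref{ML}) gives $\partial_1^2\mathbf v=0$. So $\Sigma$ is an affine function of $x_1$ with constant modulus, and is therefore constant. Using (\ref{ML}) once more, we find, up to affine terms,
\begin{equation}
\mathbf v=-2wx_1\mathbf x,\qquad v_1=-\tfrac12pw|\mathbf x|^2 .
\end{equation}
The linear parts of $m_2$, $\Gamma_{21}$ and $\Gamma_{23}$ are $-pwx_3$, $2wx_3$ and $-pwx_3$, and $D_2m_2=-pwv_1$. The terms in $s_3$ are analogous. So the quadratic part of $s_2+s_3-n_1N$ is $4(1+p^2)w^2|\mathbf x|^2$. Hence $w=0$, $I$ is constant and $v$ is affine.

\subsection{Isotropic seeds}
Let all $\gamma_i$ be equal, and let $\nabla$ now be the three-dimensional gradient. Equation (\ref{M3}) gives $I=-T$, so $m=-T$. By (\ref{K}), $T=\mathbf w\times x+\text{const}$ for a constant vector $\mathbf w$. Since $\gamma_1^2$ is not constant, (\ref{B}) gives $\nabla(\nabla\cdot v)=4\mathbf w$. Therefore $\Delta v=4\mathbf w-\curl T=2\mathbf w$. For the same reason, (\ref{H}) shows that
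\begin{equation}
S=\sum_{i,j}(\partial_iv_j)^2-\tfrac12(\nabla\cdot v)^2+|T|^2+4\,\mathbf w\cdot v
\end{equation}
is constant. Its Laplacian is
\begin{equation}
0=\Delta S=2\sum_{i,j,k}(\partial_k\partial_iv_j)^2+(-16+4+8)|\mathbf w|^2 .
\end{equation}
The sum thus equals $2|\mathbf w|^2$. By the Cauchy--Schwarz inequality it is at least $\frac13|\nabla(\nabla\cdot v)|^2=\frac{16}3|\mathbf w|^2$. So $\mathbf w=0$ and $v$ is affine. This completes the proof of Theorem \ref{T1}.

\subsection{Bianchi VI$_h$}
The theorem applies to the solutions studied in section 4.1 of \cite{HKO}, for every $h\neq-1$. In the time coordinate $\tau$ used there, $a_i\sim e^{q_i\tau}$ as $\tau\to\infty$. The $q_i$ are linear in three integration constants, which lie on a non-degenerate quadratic cone. The Kasner exponents are proportional to the $q_i$, and their squares sum to one. So (A) and (P) hold when $q_i\neq0$ and $q_i+q_j\ne0$, which excludes only finitely many rays of the cone. Types III and V are included.

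These seeds obey $(h+1)\omega_1=h\,\omega_2+\omega_3$. For $\kappa_{12}=hx_2$ and $\kappa_{13}=x_3$, equation (\ref{M}) returns $I=-(h+1)\partial_1$, the vector found in \cite{HKO}. We now know that no other $I$ or dilaton completes this background, and that no non-linear $\kappa$ can be used with these seeds.

\subsection{An exception}
Condition (P) cannot be dropped. Take $a_1=1/a_2=e^\lambda$, and let the only non-zero component of $\kappa$ be
\begin{equation}
\kappa_{12}=\sqrt{\mu_1x_1^2+\mu_2x_2^2},\qquad \mu_1,\mu_2>0,
\end{equation}
away from the axis. Then $H=0$. With $P=1+\kappa_{12}^2$, $I=0$ and $\dot\Psi=\psi$, we have
\begin{equation}
\dd s^2=-\dd t^2+\frac{e^{-2\lambda}\dd x_1^2+e^{2\lambda}\dd x_2^2}{P}+\frac{\dd x_3^2}{a_3^2},\qquad e^{-2\Phi}=Pa_3e^{\Psi}.
\end{equation}
The slices contain a $\lambda$-deformed two-dimensional coset \cite{Sfetsos}, and time-dependent backgrounds of this type were found in \cite{ASS}.

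The momentum constraint holds because $\omega_1+\omega_2=0$. For a metric $(\dd y_1^2+\dd y_2^2)/P$ with $e^{-2\Phi}\propto P$, one has
\begin{equation}
R^i{}_j+2\nabla^i\nabla_j\Phi=-\partial_i\partial_jP+\tfrac12\delta_{ij}\Delta P,\qquad \beta_\Phi=-\Delta P ,
\end{equation}
and both are constant when $P$ is quadratic. With $\dd t=e^\Psi\dd\tau$, the EOMs therefore reduce to $a_3=e^{q\tau}$ and
\begin{equation}
\lambda''=\mu_2e^{2\Psi-2\lambda}-\mu_1e^{2\Psi+2\lambda},\qquad
\Psi''=2\mu_1e^{2\Psi+2\lambda}+2\mu_2e^{2\Psi-2\lambda},
\end{equation}
together with the conserved constraint $\Psi'^2-2\lambda'^2-\Psi''=q^2$.

Choose $2p^2+q^2=1$ with $pq\ne0$. The sources decay exponentially along $\Psi=\tau$, $\lambda=p\tau$ as $\tau\to-\infty$, so iterating the integral equations gives a solution with these asymptotics. Its Kasner exponents are $(p,-p,q)$. It satisfies (A), yet $\kappa$ is not affine.

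\section{General case}
\label{sec:general}
\subsection{Higher dimensions}
For $d\geq4$, conditions (A) and (P) are no longer enough. Suppose that the flat seed is a Kasner solution with $a_1=a_2$ and $a_3=a_4$. Then the quadratic bivector $(x_1\partial_2-x_2\partial_1)\wedge(x_3\partial_4-x_4\partial_3)$ generates a TsT transformation, and hence a solution \cite{BOSY}. Excluding such resonances restores the result.

\begin{theorem}\label{T2}
Let $d\ge3$ and assume (A). Suppose that the functions
\begin{equation}\label{N}
\frac1{\gamma_i},\qquad \frac{\gamma_k}{\gamma_i\gamma_j}\quad(i<j,\ k\neq i,j),\qquad \frac1{\gamma_i\gamma_j\gamma_k}\quad(i<j<k)
\end{equation}
are linearly independent. Then all the conclusions of Theorem \ref{T1} hold.
\end{theorem}
\begin{proof}
Independence implies that no two $\gamma_i$ are proportional, so $I$ is constant. It also implies (P), since a constant $\gamma_i\gamma_j$ would make $1/(\gamma_i\gamma_j\gamma_k)$ proportional to $1/\gamma_k$.

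Expand (\ref{H}) in the functions (\ref{N}). Every coefficient must be independent of $x$. The coefficient of $\gamma_k/(\gamma_i\gamma_j)$ is $\frac12(\partial_k\kappa_{ij})^2$, so these derivatives are constant. The coefficient of $1/\gamma_i$ is then $s_i$ plus a constant. Lemmas \ref{L2} and \ref{L3} complete the proof.
\end{proof}

For seeds with a Kasner singularity, the hypotheses hold whenever the exponents avoid finitely many hyperplanes.

\subsection{General twists}
We can also give up the flat frame. Let $E_A$ be any frame of $T\oplus T^*$ with constant pairing on a connected $d$-manifold, and fix functions $\xi_A(x)$. Consider cosmologies in which the spatial part of $V_+$, written in this frame, is an $x$-independent positive $d$-plane $\Pi(t)\subset\mathbb R^{d,d}$, and in which
\begin{equation}
\dv E_A=\xi_A(x),\qquad \dv\partial_t=\psi(t),\qquad I^t=0 .
\end{equation}
This is the generalized Scherk--Schwarz ansatz of \cite{BDH}, with time as the spectator and no condition on the fluxes. The seed $\Pi(t)$ need not be diagonal and may carry a time-dependent $B$-field.

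\begin{theorem}\label{T3}
Let $d\geq3$. Suppose that the planes $\Pi(t)$, collected over all solutions of this form, contain a non-empty open set. Then $F_{ABC}$ and $\xi_A$ are constant.
\end{theorem}
\begin{proof}
By (\ref{s4}), $\mathcal R^{\rm sp}$ and $\mathcal G^{\rm sp}$ are independent of $x$ for $\Pi$ in an open set. They are analytic in $\Pi$, and the space of positive $d$-planes is connected. So they are independent of $x$ for every $\Pi$.

Take any null basis $u_{\pm i}$ of $\mathbb R^{d,d}$ with $\langle u_i,u_{-j}\rangle=\delta_{ij}$, and set
\begin{equation}
e_i=\frac{y_iu_i+u_{-i}/y_i}{\sqrt2},\qquad e_{\bar\imath}=\frac{y_iu_i-u_{-i}/y_i}{\sqrt2}.
\end{equation}
Then $\mathcal R^{\rm sp}$ and $\mathcal G^{\rm sp}$ are Laurent polynomials in the $y_i$ with $x$-independent coefficients. By (\ref{Scal}), the coefficient of $y_1^2y_2^2y_3^2$ in $2\mathcal R^{\rm sp}$ is $\frac12F(u_1,u_2,u_3)^2$. Any triple spanning a null three-plane extends to a null basis, so $F$ is constant on every such triple.

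For distinct $i,j,k$, this covers the triples $(u_{\pm i},u_{\pm j},u_{\pm k})$ with independent signs. It also covers $(u_{\pm i},\,u_j+u_{\epsilon k},\,u_{-j}-u_{-\epsilon k})$ for $\epsilon=\pm1$. The latter show that
\begin{equation}
F(u_{\pm i},u_j,u_{-j})-\epsilon F(u_{\pm i},u_k,u_{-k})
\end{equation}
is constant for both signs of $\epsilon$. Hence all components of $F$ are constant.

Up to constants, the coefficient of $y_1^2$ in $2\mathcal R^{\rm sp}$ is now $\xi(u_1)^2+2D_{u_1}\xi(u_1)$. Its coefficient in $\mathcal G^{\rm sp}_{1\bar1}$ is $-\frac12D_{u_1}\xi(u_1)$, because the terms $\xi_cF_{\bar11c}$ in (\ref{Ric}) do not involve $y_1$. So $\xi(u_1)$ is constant. Null vectors span $\mathbb R^{d,d}$, and the theorem follows.
\end{proof}

The $E_A$ then span a Lie algebra with an invariant pairing. This is the starting point of Poisson--Lie duality and of the classification in \cite{BDH}. For twists admitting an open set of cosmological seeds, the constancy assumed there is therefore no restriction.

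\section{Discussion}
We have shown that the matrix inversion of non-Abelian T-duality is rigid. For non-degenerate diagonal seeds, generalized supergravity alone selects the Lie--Poisson bivectors, Buscher's dilaton and the Killing vector of \cite{HKO}. In particular, all such solutions come from ordinary supergravity. The anomaly term $f^j_{ji}$ appears here with no reference to the worldsheet, as the mismatch between the divergences of two frames with equal fluxes.

Some cases remain open. We have not classified the solutions that violate (P), where a $\lambda$-deformed coset appears. Condition (A) excludes static directions and Milne factors, and with them the special Ricci-flat examples of \cite{HKO}. Seeds that are not diagonal are covered only by Theorem \ref{T3}, which needs a family of solutions. It would be interesting to know whether every exceptional solution is obtained from a coset or from extra isometries of the seed, as our two examples are.

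\appendix
\section{Generalized supergravity EOMs}
With $H=\dd B$ and $X_\mu=I_\mu+Z_\mu$, the NS sector equations are \cite{GSE}
\begin{equation}\label{EOM}
\begin{gathered}
R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}+2\nabla_{(\mu}X_{\nu)}=0,\qquad
-\tfrac12\nabla^\rho H_{\rho\mu\nu}+X^\rho H_{\rho\mu\nu}+2\nabla_{[\mu}X_{\nu]}=0,\\
\beta_\Phi\equiv R-\tfrac1{12}H^2+4\nabla_\mu X^\mu-4X_\mu X^\mu=0,
\end{gathered}
\end{equation}
subject to
\begin{equation}\label{constraints}
\Lie_IG=0,\qquad \dd Z+\iota_IH=0,\qquad \iota_IZ=0 .
\end{equation}
Here $G$ denotes the full spacetime metric. Ordinary supergravity is the case $I=0$, $Z=\dd\Phi$.

We use the formulation of \v Severa \& Valach \cite[sections 2--4]{SV}; see also \cite{GMNP}. Equip $T\oplus T^*$ with the Dorfman bracket and the pairing $\langle Y+\eta,Y'+\eta'\rangle=\eta(Y')+\eta'(Y)$. Let $V_\pm=\{Y+\iota_Y(B\pm G)\}$, and let $D_u$ be the derivative along the vector part of $u$. Define
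\begin{equation}\label{div}
\dv(Y+\eta)=\partial_\mu Y^\mu+\zeta(Y)+2\eta(I),\qquad \zeta=\dd\ln\sqrt{|\det G|}-2(Z-\iota_IB).
\end{equation}
Choose orthonormal frames $e_a$ of $V_+$ and $e_{\bar a}$ of $V_-$, with norms $\epsilon=\pm1$. Put $\xi_a=\dv e_a$, and let $F(u,v,w)=\langle[u,v],w\rangle$, which is totally antisymmetric on frames with constant pairing.

The results we take from \cite{SV} are the following. The first two constraints in (\ref{constraints}) are equivalent to
\begin{equation}\label{comp}
\mathcal K_{a\bar b}\equiv\dv[e_a,e_{\bar b}]-D_a\xi_{\bar b}+D_{\bar b}\xi_a=0 .
\end{equation}
Given (\ref{constraints}), the EOMs (\ref{EOM}) are equivalent to the vanishing of
\begin{align}
\mathcal G_{a\bar b}&=\sum_c\epsilon_c(D_c+\xi_c)F_{\bar bac}-D_{\bar b}\xi_a-\sum_{c,\bar e}\epsilon_c\epsilon_{\bar e}F_{c\bar b\bar e}F_{\bar eac},\label{Ric}\\
\mathcal R&=\sum_a\epsilon_a(\xi_a^2+2D_a\xi_a)-\tfrac16\sum_{a,b,c}\epsilon_a\epsilon_b\epsilon_cF_{abc}^2-\tfrac12\sum_{a,b,\bar c}\epsilon_a\epsilon_b\epsilon_{\bar c}F_{ab\bar c}^2 .\label{Scal}
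\end{align}
The normalisation is $\mathcal R=-\frac12\beta_\Phi$.

\subsection{Separating time and space}
Take $e_0=(\partial_t-\dd t)/\sqrt2$ and $e_{\bar0}=(\partial_t+\dd t)/\sqrt2$, so that $\epsilon_0=-1$ and $\epsilon_{\bar0}=1$. Suppose that the spatial $e_a$ and $e_{\bar a}$ are $x$-independent combinations of a $t$-independent frame $E_A$. After time-dependent rotations we may assume that
\begin{equation}
\dot e_a=\sum_bJ_{ab}\,e_{\bar b},\qquad \dot e_{\bar b}=\sum_aJ_{ab}\,e_a .
\end{equation}
Let $\mathcal J$ be the linear map $e\mapsto\dot e$ on this basis, and let $\mathcal H=\pm1$ on $V_\pm$. The only fluxes with a time index are $F_{0a\bar b}=F_{\bar0a\bar b}=-J_{ab}/\sqrt2$. The divergences are $\xi_0=(\psi-\chi)/\sqrt2$ and $\xi_{\bar0}=(\psi+\chi)/\sqrt2$.

For $u=\sum_A u^AE_A$, write $\xi(u)=\sum_A u^A\dv E_A$ and $\dot\xi(u)=\sum_A u^A\partial_t\dv E_A$. Substituting into (\ref{comp}) and (\ref{Ric}) gives, for all spatial $u$,
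\begin{align}
&\dot\chi=0,\qquad \dot\psi=-|J|^2 &&(\mathcal K_{0\bar0},\ \mathcal G_{0\bar0}),\label{s1}\\
&\dot\xi(u)=D_u\psi+D_{\mathcal Hu}\chi &&(\mathcal K_{a\bar0},\ \mathcal K_{0\bar b}),\label{s2}\\
&\dot\xi(u)+\xi(\mathcal Ju)=\sum_aF(u,e_a,\mathcal Je_a) &&(\mathcal G_{a\bar0},\ \mathcal G_{0\bar b}).\label{s3}
\end{align}
Here $|J|^2=\sum_{a,b} J_{ab}^2$, and we used (\ref{s2}) to simplify $\mathcal G_{0\bar b}$.

Let $\mathcal G^{\rm sp}$ and $\mathcal R^{\rm sp}$ denote (\ref{Ric}) and (\ref{Scal}) with spatial indices only. For $\chi=0$ one finds
\[
\mathcal G_{a\bar b}=\mathcal G^{\rm sp}_{a\bar b}-\tfrac12(\dot J+\psi J)_{ab},\qquad
\mathcal R=\mathcal R^{\rm sp}-\tfrac12(\psi^2+2\dot\psi+|J|^2).
\]
The remaining EOMs are therefore
\begin{equation}\label{s4}
\dot J_{ab}+\psi J_{ab}=2\mathcal G^{\rm sp}_{a\bar b},\qquad \psi^2-|J|^2=2\mathcal R^{\rm sp}\equiv U .
\end{equation}

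\subsection{The flat frame}
\label{app:flat}
For (\ref{ansatz}) we take
\[
e_i=\frac{E^i/a_i+a_iE_i}{\sqrt2},\qquad e_{\bar\imath}=\frac{E^i/a_i-a_iE_i}{\sqrt2}.
\]
Then $J=-\mathrm{diag}(\omega_i)$, and
\[
\mathcal JE_i=\omega_iE_i,\qquad \mathcal JE^i=-\omega_iE^i,\qquad \mathcal HE^i=\gamma_iE_i,\qquad \mathcal HE_i=E^i/\gamma_i .
\]
By (\ref{flux}), the right-hand side of (\ref{s3}) is zero for $u=E_i$, and is $\sum_j\omega_j\Gamma_{ij}$ for $u=E^i$. This gives (\ref{e1}) and (\ref{e2}).

Now assume the conclusions of Lemma \ref{L1}. At a fixed time, rescale the coordinates so that $\gamma=1$. In the rest of this appendix repeated indices are summed. Put
\[
C_{ijk}=\partial_i\kappa_{jk}+\partial_j\kappa_{ki}+\partial_k\kappa_{ij},\qquad W_{ijk}=C_{ijk}-2\partial_k\kappa_{ij}.
\]
Then $\sqrt2\,\xi_i=m_i$, the vector parts of $\sqrt2\,e_i$ and $\sqrt2\,e_{\bar\imath}$ are $D_i\pm\partial_i$, and
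\begin{equation}
2\sqrt2\,F_{ijk}=(\rho+C)_{ijk},\quad 2\sqrt2\,F_{ij\bar k}=(\rho+W)_{ijk},\quad 2\sqrt2\,F_{\bar\imath\bar\jmath k}=(\rho-W)_{ijk}.
\end{equation}
We have $\partial_im_i=0$, $\rho\cdot W=\frac13\rho\cdot C$ and $|W|^2=4|\partial\kappa|^2-\frac13|C|^2$. So (\ref{Scal}) gives
\begin{equation}
U=m_im_i+2D_im_i+\tfrac1{12}|\rho|^2+\tfrac12|\partial\kappa|^2-\tfrac1{12}|C|^2 .
\end{equation}
Undoing the rescaling yields (\ref{H}).

Similarly, (\ref{Ric}) gives
\begin{equation}
4\mathcal G^{\rm sp}_{i\bar\jmath}=(D_k+\partial_k+m_k)(\rho+W)_{ikj}-2(D_j-\partial_j)m_i+\tfrac12(\rho-W)_{jlk}(\rho+W)_{ikl}.
\end{equation}
Since $J$ is diagonal, the part antisymmetric in $i,j$ must vanish by (\ref{s4}). Using $D_k\partial_k=0$ and $\partial_k\rho_{ijk}=-T_k\partial_k\kappa_{ij}+D_iT_j-D_jT_i$, the antisymmetric terms that are even in $(\kappa,m)$ combine into $-2(\Lie_I\kappa)_{ij}=0$. The odd terms give
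\begin{equation}
\Delta\kappa_{ij}+\partial_im_j-\partial_jm_i+(D_k+m_k)\rho_{ijk}+\tfrac12\big(\partial_i\kappa_{kl}\,\rho_{jkl}-\partial_j\kappa_{kl}\,\rho_{ikl}\big)=0 .
\end{equation}
For $d=3$ this is
\[
\partial_k(\nabla\cdot v)+2(\curl I)_k+(D_k+2\ell_k)\rho=0,
\]
which becomes (\ref{B}) when the scale factors are restored.

\end{document}
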